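# One apex per face: dynamic single-source upward embeddings made simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hoog, Parada and Rotenberg maintain an upward planar embedding of a single-source digraph under insertions, deletions, vertex cuts, contractions and flips in O(log² n) time, rejecting illegal updates. We give a short proof with O(log n) worst-case time that uses only balanced search trees. An update is legal exactly when every face it changes still has one "apex". One additional search procedure gives their queries in O(log n) time as well.

## 1. Background and results

Rextin and Healy [3] handle edge insertions and deletions in O(log n) amortized time, with the embedding and outer face fixed. The best result I know that allows flips is the O(log² n) worst-case bound of van der Hoog, Parada and Rotenberg [1]. Their proof runs the dynamic planar embedding structure of Holm and Rotenberg [2], keeps the face–sink forest of [4] in further top trees, and analyses the updates one by one.

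**The model** is that of [1]. Let n count vertices plus edges. An *upward embedding* orders the in-edges and the out-edges of each vertex from left to right. Equivalently, it gives the rotation at each vertex and the reflex angle at each source and sink. It is *valid* if every component has exactly one source and an upward planar drawing with these orders.

The updates are: insert an edge at given corners, delete or contract an edge, cut a vertex through two corners, mirror a component, and *flip*. A flip is specified by the corners crossed by a simple closed curve γ.

- If γ meets the graph in one vertex w, a *twist* reflects one side of γ, and a *slide* moves that side to another corner of w.
- If γ passes through two vertices, the *poles*, and two different faces, a *separation flip* reflects one side.

Angles that an update does not touch stay reflex or non-reflex. The update is *legal* if some choice for the new angles gives a valid embedding.

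**Theorem 1** (Theorem 2 of [1], with a better bound). *A valid embedding and its face–sink graph can be maintained under all these updates, rejecting the illegal ones, in linear space and O(log n) worst-case time per update.*

Call u→v *uplinkable* if this edge can legally be inserted.

**Theorem 2.** *With the same space and update time, the following queries take O(log n) time, plus O(k) to report k items.*

1. *Test a vertex–face incidence, or list the faces across which u→v is uplinkable.*

*If u→v is not uplinkable:*

2. *List the twists, or the slides, of an articulation component containing u or v that make it uplinkable.*
3. *Find a separation flip that makes it uplinkable, if there is one.*
4. *(One-Flip) Find, if one exists, a single flip or a sequence of one of the following kinds that makes it uplinkable:*
   - *(i) slide into a common face, and twist, an articulation component containing u but not v and one containing v but not u (either may be omitted);*
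   - *(ii) perform any number of flips within two faces f ∋ u and g ∋ v that carry a curve γ with u and v strictly on opposite sides.*

Item 4 spells out the sequences searched by the One-Flip procedure of [1]. The informal definition there allows any sequence with two "face arguments" and asserts that O(1) flips suffice. I do not claim that literal reading, under which the assertion fails: k nested blocks can need Ω(k) flips, although slides into the outer face alone suffice.

**What is new.** All updates are handled by one test, with no dynamic forest of faces and sinks and no use of the structure of [2]. The bounds improve by a factor log n. Theorem 1 is proved completely in Sections 2 and 3. Besides balanced search trees, we use two standard facts:

- **(A)** [6] A plane acyclic digraph with one source and one sink, both on the outer face, has an upward planar drawing with the same embedding.
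- **(B)** [7, Theorem 1], needed only from Section 4 on. The edges of each tree of a dynamic forest can be kept in a binary hierarchy of connected *clusters*, of height O(log n), each cluster having at most two boundary nodes. Space is linear. A link or cut rebuilds O(log n) clusters in O(log n) worst-case time.

## 2. One apex per face

Give each vertex two dummy half-edges, the *markers* W and E, so that its clockwise rotation reads

> W, out-edges from left to right, E, in-edges from right to left.  (1)

A *dart* is a marker or an end of an edge. A *corner* is the gap between two consecutive darts. Choosing the new angles in an update means choosing among O(1) positions for the markers of the touched vertices.

The corners from W to E are *upper*, and the others are *lower*. If v has in-edges, its *side corners* are ℓ(v), just before W, and r(v), just after E. Every other lower corner is an **apex**. So a source has one apex, and any other vertex has one between each two consecutive in-edges.

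For an edge set S, define a permutation σ_S of the corners. From a corner, look at the next dart clockwise. If it is an end of an edge of S, go to the corner after the other end. Otherwise go to the corner after the dart itself. The cycles of σ_S are the vertices when S is empty, and the faces when S contains all edges. A spanning tree gives a single cycle.

**Lemma 3.** *Suppose that every face has exactly one apex, and read each face starting from its apex. Let c_u be an upper corner of u and c_v a lower corner of v in the same face. Inserting c_u→c_v preserves this property if and only if v is not a source and*

- *c_v is an apex, or*
- *c_v = ℓ(v) and c_u comes before it, or*
- *c_v = r(v) and c_u comes after it.*

We call such a pair (c_u, c_v) *good*.

*Proof.* The face splits in two, so a new apex is needed. If v is a source, none arises. Otherwise, an apex c_v splits into two apexes, one in each face.

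The corner ℓ(v) splits into a new ℓ(v) and an apex. This apex is next to the old in-edge along which the face walk arrives. It therefore lies in the face that inherits the walk from c_u to c_v, and the condition is that this walk avoid the old apex. The case of r(v) is symmetric. ∎

The next lemma is a single-source form of the angle count of Bertolazzi, Di Battista, Liotta and Mannino [5], whose idea of saturating sinks we also use. We prove it directly, without assuming acyclicity.

**Lemma 4.** *A connected upward embedding with a planar rotation system is valid if and only if every face has exactly one apex.*

*Proof.* With N vertices, M edges and k sources, there are M − N + 2k apexes and M − N + 2 faces.

In a drawing of a valid embedding, each bounded face has an apex at its highest point, and the outer face contains the apex of the source. Since k = 1, there are no others.

Conversely, let every face have one apex. Then k = 1; call the source s. Suppose there is a simple directed cycle. Let its side not containing s have N′ vertices and M′ edges in its interior, and hence M′ − N′ + 1 faces. On this side, a vertex of the cycle has one apex for each interior edge entering it, and an interior vertex has one fewer. That gives only M′ − N′ apexes, a contradiction. So the graph is acyclic.

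Call the face containing the apex of s outer. Attach a new sink t at the last upper corner of s. While there is another sink, join its upper corner to the apex of its face, or to ℓ(t) if that face is outer. By Lemma 3 every face keeps one apex, so the graph stays acyclic. Also, t stays on the outer face.

Now (A) gives an upward drawing. The rotations determine its left-to-right orders except at s and t. Neither is a cut vertex, so each has only one angle in the outer face, and this is its reflex angle. Delete the added vertex and edges. ∎

In particular, within a component, the legal insertions are exactly the good pairs.

## 3. Proof of Theorem 1

Let T consist of the leftmost in-edge of every non-source. In a valid embedding T is a spanning tree of each component. So σ_T has one cycle per component, its *tour*, as in Euler-tour trees [9].

**The structure.** Store the embedding together with a disjoint mirror copy, linking each dart to its twin. (Keeping both orientations is an idea from [8].) Store every vertex, face and tour as a cyclic list in a balanced search tree that supports split and join and counts the darts and corners of each type.

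A bit at each source says whether its component is the true copy or the mirror copy. From any dart, the tour gives its component, the source and this bit in O(log n) time.

**Every update is O(1) splices of rotations.** This is clear for insertions, deletions, cuts, contractions and slides, which we perform in both copies. Mirroring a component toggles two bits.

To reflect a side H of γ, note that H occupies an interval of the rotation at each vertex on γ. The twin of H occupies the reversed interval at the twin vertex. Exchanging these intervals reflects H in both copies at once.

Being an apex depends only on the two adjacent darts. An edge is in T exactly when its head is followed by W. Hence O(1) splices change O(1) types and O(1) values of each of the three permutations. So O(1) splits and joins repair all lists. We then reset the bits of the O(1) affected components, starting from darts known to be in the true copy.

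**The test.** The only update that can destroy planarity is an insertion between different faces of one component, which we reject at once. Otherwise, for each of the O(1) placements of markers, perform the update and use the counters to check that

- the touched rotations have the form (1), and
- each of the O(1) changed faces has exactly one apex.

Undo the update if the check fails, and reject if every placement fails. By Lemma 4, exactly the legal updates are accepted.

Finally, the arcs of the face–sink graph of [1] are the apexes of non-sources (from face to vertex) and the upper corners of sinks (from vertex to face). Its adjacency lists are therefore sublists of our lists, accessible through the counters. ∎

## 4. Searching the tour

Start the tour at the apex of the source. It carries two systems of brackets, as in Mullin's encoding [10]. The two passages along each edge of T form one. The two ends of each other edge form the second, which is well nested by planarity.

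Two corners belong to the same vertex exactly when they have the same innermost enclosing pair of the first kind. The same holds for faces and the second kind. The nesting trees are T and the dual spanning tree T\*. The corners of a non-source v appear in the order

> ℓ(v), upper corners, r(v), apexes.

The apexes of non-sources are the corners just after the heads of non-tree edges. Direct each edge of T\* toward the face of this corner. Every face but the root is entered exactly once, so all edges point away from the root. Thus heads are opening brackets, and **the order of a face from its apex is the tour order**. In particular, a face with its apex at a non-source v has no other corner at v.

Define three *heights* of a corner by counting enclosing pairs: d counts tree edges, h counts non-tree edges, and h′ counts non-tree edges that are rightmost in-edges. A *run* is the set of corners of a tour interval that minimize one of the heights.

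The corners of a vertex form a run for d, and those of a face form a run for h. The *fan* of v is the set of faces with their apex at v. Its corners form a run for h′, because at every vertex the non-tree heads are consecutive opening brackets, the rightmost first. A nonempty restriction of a run to an interval is again a run.

Store the minimum heights, as prefix sums, in the search tree of the tour. Range minima then give, in O(log n) time, lowest common ancestors in T and T\*. They also give the median of three nodes and the first edge of the path between two nodes.

**Lemma 5.** *Given O(1) runs, group the vertices according to which of the runs they meet. In O(log n) time we can find each group's first and last corner in each run, and a list of the group whose first k members can be read in O(log n + k) time. The same holds for faces.*

*Proof.* We treat vertices; for faces, use the other brackets. Form the usual binary tree of a bracket sequence, with corners as nodes:

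- a corner before an opening bracket has two children, the corners after that bracket and after its mate;
- a corner before a closing bracket, or at the end of the tour, is a leaf;
- any other corner has the next corner as its only child.

Preorder is tour order, and the corners of one vertex form a path. An update changes O(1) links. Add a dummy root, identify each corner with the link to its parent, and apply (B).

Degrees are bounded, so a cluster consists of O(1) tour intervals, its *segments*. Only the at most two vertices owning its boundary nodes can have corners both inside and outside it. Call these vertices *open*.

For each segment and height, store the net change and the minimum relative to the start. The corners attaining the minimum form a *local run*. Group the non-open vertices according to the local runs they meet, and let each open vertex be a group of its own. For each of these O(1) groups, store its list and its first and last corner in each local run.

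A segment of a parent cluster is a concatenation of segments of its children. Each of its local runs is the union of those local runs of the children that attain the minimum. So each group of a child goes entirely into one group of the parent, and the parent's data take O(1) time to compute. Nonempty lists are united by putting a new binary node above them. A list is thus a full binary tree of depth O(log n), which gives the reporting time.

After an update, also recompute the clusters above the O(1) corners whose tour step changed. For a query, cut the segments at the ends of the given intervals, and temporarily recompute the O(log n) clusters above the cuts. Each given run is now a union of local runs of the root cluster, where we read off the answer. ∎

**Proof of Theorem 2(1).** Incidence is immediate from Lemma 5. If u and v lie in different components, an insertion is legal exactly when v is a source, and then every upper corner of u works. Otherwise v must be a non-source, and we apply Lemma 3. List the faces that meet both the upper corners of u and the apexes of v. Add the face of ℓ(v) if it has an earlier upper corner of u, and the face of r(v) if it has a later one. ∎

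## 5. Flip queries

Assume that u→v is not uplinkable. We may also assume that u ≠ v lie in one component and that v is not its source, since otherwise no flip helps.

Call an object *findable* if it belongs to a list of O(1) candidates computable in O(log n) time. We can perform a candidate flip, test it and undo it. So it suffices to show that some successful flip is findable.

### The shape of a flip

Two upper corners of w in one face enclose a *pendant* with *root* w. It occupies the tour interval between them, and its *boundary* is the part of that face between them.

If γ meets only w, the side away from the source has only out-edges at w, so it is a pendant. Twisting the other side is the same up to mirroring, and [1] excludes sliding it. The articulation component of v at w, with anything nested in it, is the smallest pendant Q_w(v) with root w that contains v. Lemma 5 finds it: take the nearest upper corners of w before and after v that share a face.

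(So flips may also be specified by vertices and faces, as in [1]. Incidence queries give the corners. These cut the tour into arcs, each on one side of γ.)

Now consider a legal separation flip of a side H, through faces f and g. Reflection exchanges W and E, so by (1) a pole cannot have a marker among its edges on each side of γ. We may therefore draw γ with both markers of each pole on one side, and let them and the two crossed corners travel with that side. If γ crosses a reflex angle, the two choices of side give its two possible new positions. Otherwise the new positions of the markers are forced.

The flip now exchanges a stretch of f with a stretch of g, and no corner gains or loses apex status. By Lemma 4, the two stretches have equally many apexes. Flipping the other side gives the mirror image, so we may assume they have none. If γ crosses a pole at its two side corners, shift it past the markers. We arrive at this normal form:

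> **(N)** The *boundary* stretches α ⊂ f and β ⊂ g of H, strictly between the crossed corners, contain no apex. Each pole is either *upper* (both crossed corners are upper) or *lower* (both are lower, at least one is an apex, and H has only in-edges there).

Conversely, every such flip is legal by Lemma 4. It exchanges α and β and reverses them. We may regard the crossed corners as staying in place, outside H.

Reflection reverses the order of corners and exchanges ℓ with r, which preserves goodness. Hence, for all three kinds of flip:

> **(∗)** If a flip makes a pair good, then one corner of the pair is on the boundary of the flipped piece, and the other is outside the piece.

### Twists and slides: Theorem 2(2)

Let c be a corner of v. Call Q_w(v) *free* at c if c is on its boundary and u is neither in it nor its root. Define free pendants for u likewise. By (∗), only free pendants matter. Indeed, if u were the root it would have corners on both sides of c_v, and if v were the root, u→v would close a cycle.

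The free pendants at c are nested. Take the maximal tour interval around c with no corner of the other query vertex. The roots are the vertices, other than that of c, that occur in the face of c on both sides of c within this interval. Lemma 5 lists them and finds the outermost. For c it suffices to try ℓ(v), r(v) and an h-lowest upper corner of u, since a pendant's boundary consists of its h-lowest corners.

A twist with c_u on the boundary leaves c_u on the same side of c_v, and fails. A twist with c_v on the boundary exchanges ℓ(v) with r(v). It succeeds exactly when the face of c_v has an upper corner of u. This lists all successful twists.

Only the outermost free pendant, with root w say, can be slid successfully. Sliding a smaller one leaves c inside the outermost one or on its boundary. After the slide, c has the position of the target corner of w.

- For the pendant of u, the target faces are those across which w→v is uplinkable.
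- For c = ℓ(v), they are the faces with an upper corner of u before an upper corner of w. Corners of two vertices never alternate in the tour. So these are the faces meeting two runs: the upper corners of u before the last corner of w, and those of w after the first corner of u.
- The case c = r(v) is symmetric. If both side corners are on the boundary, either order works. ∎

### Separation flips: Theorem 2(3)

The use of medians in the next lemma follows Holm and Rotenberg [2].

**Lemma 6.** *Let γ pass through faces f ≠ g, with vertices a ∈ f and b ∈ g strictly on opposite sides. Then f and g are findable from a and b.*

*Proof.* Let e be an edge on the T\*-path from f to g. Its fundamental cycle C in T separates f from g, so it crosses γ at the two poles.

Cut the disc of C containing f into three *sectors*, using γ and a curve that runs from γ through f to a and then along T to C. Two sectors flank this curve, and the third is on b's side of γ. Count faces across C as lying in the sector that borders e, and count f as lying in every sector. A T\*-path can change sector only through f. So f is the median of any three faces taken one from each sector. The same holds for g, with a and b exchanged.

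Given e, a face in each sector is findable. For the flanking sectors, look beside the first edge of the T-path from a to b if a ∉ C, and beside the two edges of C at a otherwise. For the third, look beside the edges of C at the median of b and the two ends of e. So it remains to find one edge of the T\*-path from f to g.

By symmetry, let e be on a's side of γ. One face φ beside the first edge of the T-path from a to b lies in the flanking sector of f that does not border e. (If a ∈ C, this edge runs along C away from e.) Let ψ and ψ′ be the faces beside the first edge of the T-path from b to a.

If b ∈ C, then φ, ψ, ψ′ represent the three sectors of f. Otherwise they represent the three sectors of g. So their median is f or g. The T\*-path from it to one of the three faces crosses C, and its first edge is the edge we need. ∎

Suppose a flip of the form (N) makes (c_u, c_v) good. Name the faces so that the boundary corner c of (∗) lies in β ⊂ g, and the other corner lies in f.

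If c = c_u, then u is not on f. Otherwise u would have an upper corner in α or at one of its ends, and this corner would already be good with c_v.

**Step 1: find the faces.** If neither u nor v is a pole, use Lemma 6. Three cases remain.

*Case c = c_v, and only v is a pole.* Temporarily subdivide the in-edge next to c_v. Apply Lemma 6 to u and the new vertex.

*Case c = c_v, and u is a pole.* Here g is the face of ℓ(v) or r(v). If u is a lower pole, then f contains c_u and so has no apex at u. Hence f is the face of ℓ(u) or r(u).

Let u be an upper pole, with crossed corners p ∈ f and q ∈ g. Since (q, c_v) is not good before the flip, (p, c_v) is not good after it. So α lies between p and c_u, and these two corners enclose a pendant with the other pole on its boundary. That pole is joined to v along β without passing through u, because u does not occur on both sides of c_v. Hence f is the face surrounding Q_u(v).

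*Case c = c_u, and v is a pole.* If v were an upper pole, c_v would be ℓ(v) and precede α, or be r(v) and follow α, and the pair would not become good. So v is a lower pole. Its crossed corner in g is not an apex, since c_u ∈ g. By symmetry let it be r(v). Then f is in the fan of v, and the other pole follows c_u in g.

In this case we find a flip directly. Take the first upper corner of u after r(v) in g. By Lemma 5, find a later corner of g whose vertex z lies on some face f′ of the fan. Then z ≠ u, v, and z has upper corners in both g and f′. The flip through these corners, r(v) and the apex of f′ satisfies (N). It moves u into f′, so it succeeds.

**Step 2: find the flip, given f and g.** The corner c is findable: it is a side corner of v, or we may take any upper corner of u in g. Choose H minimal among the flips at f and g that have c on the boundary and make the pair good.

No vertex other than the poles lies on both α and β. Such a vertex would have upper corners in both, different from c. These would split H into two pieces of the form (N), one of which contains c. So each pole is one of the first two vertices of f met on walking along g from c, in one of the two directions. Lemma 5 finds these vertices.

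At a lower pole, the crossed corners are side corners or the apexes of f and g. At an upper pole, minimality makes the crossed corner in g its upper corner nearest to c in that direction. It also makes the crossed corner in f its upper corner nearest to the other pole. Corners of two vertices do not alternate, so these too are findable. ∎

### Sequences: Theorem 2(4)

Single flips are covered above.

**(i)** If v has no free pendant, this is a single slide. Otherwise a final twist repairs the order. So we only need a face with upper corners of both roots, where u serves as its own root if it does not move.

We may use the outermost free pendants. Indeed, let a suitable face meet the interior of such a pendant Q. Either it surrounds Q, or it is an inner face of Q. In the second case the other root, which is not interior to Q, must be the root of Q. In both cases the face has an upper corner of the root of Q.

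If the two outermost roots coincide, slide one pendant next to the other. Otherwise find a common face by Lemma 5.

**(ii)** Lemma 6 finds f and g. Suppose a sequence makes (c_u, c_v) good, say in f. The common vertices of f and g lie in one block A. They cut it into a necklace of *beads*, each with one side on f and one on g. Twists and slides at most reflect A as a whole, and a separation flip reflects some beads.

If u is a common vertex, we may take c_u in f from the start. Apart from this, c_u or c_v changes face only with the bead it lies on or hangs from, or with a pendant at a common vertex. Whether a bead can be flipped as in (N) never changes, because the apexes of f and g do not move. So at most two flips, each of one bead or one pendant, already bring both corners into f. They are findable as in Step 2.

It remains to show that the pair is then good, or that one twist makes it good. Let B be the block containing the in-edge at c_v. Its edges on f form a cycle, or a doubled edge, Z. The rest of f consists of detours at vertices of Z. Let w and t be the vertices of B nearest to u and to the apex of f, respectively. They do not depend on the flips. Also w ≠ v, since otherwise u→v would close a cycle.

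- If w = t, the walk around Z from t back to t bounds a pendant containing c_v but not c_u. The pair is good either before or after twisting it.
- If w ≠ t, the pair is good exactly when Z, followed from v along the in-edge at c_v, reaches w before t. The flips change Z only by reflecting it or by replacing one side of a bead with the other. So this order is the same as after the successful sequence.

This completes the proof of Theorem 2. ∎

## References

1. I. van der Hoog, I. Parada, E. Rotenberg. Dynamic embeddings of dynamic single-source upward planar graphs. arXiv:2209.14094, whose numbering and definitions we follow; ESA 2024, LIPIcs 308, article 70.
2. J. Holm, E. Rotenberg. Dynamic planar embeddings of dynamic graphs. *Theory Comput. Syst.* 61 (2017).
3. A. Rextin, P. Healy. Dynamic upward planarity testing of single source embedded digraphs. *Comput. J.* 60 (2017), 45–59.
4. P. Bertolazzi, G. Di Battista, C. Mannino, R. Tamassia. Optimal upward planarity testing of single-source digraphs. *SIAM J. Comput.* 27 (1998).
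5. P. Bertolazzi, G. Di Battista, G. Liotta, C. Mannino. Upward drawings of triconnected digraphs. *Algorithmica* 12 (1994).
6. G. Di Battista, R. Tamassia. Algorithms for plane representations of acyclic digraphs. *Theoret. Comput. Sci.* 61 (1988). See also D. Kelly, Fundamentals of planar ordered sets, *Discrete Math.* 63 (1987).
7. S. Alstrup, J. Holm, K. de Lichtenberg, M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Trans. Algorithms* 1 (2005).
8. L. Guibas, J. Stolfi. Primitives for the manipulation of general subdivisions and the computation of Voronoi diagrams. *ACM Trans. Graph.* 4 (1985).
9. M. Henzinger, V. King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. *J. ACM* 46 (1999).
10. R. C. Mullin. On the enumeration of tree-rooted maps. *Canad. J. Math.* 19 (1967).
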